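# A short proof of nondegeneracy for odd categorified $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that reduced dotted diagrams form a basis, over the bubble algebra $\mathrm{Sym}[d]$, of every 2-morphism space of the odd $\mathfrak{sl}_2$ 2-supercategory. The theorem is due to Dupont, Ebert and Lauda, and it was reproved by Brundan and Kleshchev. Our proof uses no rewriting theory, odd symmetric functions or Grassmannian bimodules. It rests on two short inductions in the odd nilHecke algebra and a dimension count.

## 1. Introduction

Throughout, $\Bbbk$ is a field of characteristic different from 2, and $|a|$ is the parity of $a$.

### 1.1. The 2-supercategory

The *odd nilHecke algebra* $\mathrm{ONH}_n$ has odd generators $x_1,\dots,x_n,\tau_1,\dots,\tau_{n-1}$ and relations
$$\tau_i^2=0,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad \tau_ix_i+x_{i+1}\tau_i=1=x_i\tau_i+\tau_ix_{i+1}.$$
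All other pairs of distinct generators anticommute.

The 2-supercategory $\mathfrak U$ originates in [EL]. We use the definition of Brundan and Ellis [BE, Definition 1.5], for which the nondegeneracy conjecture was posed. The objects are the integers. The generating 1-morphisms are $E1_\lambda:\lambda\to\lambda+2$ and $F1_\lambda:\lambda\to\lambda-2$. The generating 2-morphisms are:

- the dot $x:E\to E$ and the crossing $\tau:EE\to EE$, which are odd of degrees $2$ and $-2$;
- the cup $\eta:1_\lambda\to FE1_\lambda$ and the cap $\varepsilon:EF1_\lambda\to1_\lambda$, which are even of degrees $1+\lambda$ and $1-\lambda$.

Juxtaposition denotes horizontal composition, and strings are numbered from right to left. There are three relations.

1. Dots and crossings on $E^n$ satisfy the relations of $\mathrm{ONH}_n$.
2. $\eta$ and $\varepsilon$ are the unit and counit of an adjunction.
3. *(Inversion.)* Put $\sigma=FE\varepsilon\circ F\tau F\circ\eta EF$. The following matrices are invertible, that is, the entries of their inverses are adjoined as generators:
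$$\rho_\lambda=\big(\sigma,\ (\varepsilon\circ x^rF)_{0\le r<\lambda}\big):EF1_\lambda\to FE1_\lambda\oplus1_\lambda^{\oplus\lambda}\qquad(\lambda\ge0),$$
$$\rho_\lambda=\big(\sigma,\ (Fx^r\circ\eta)_{0\le r<-\lambda}\big):EF1_\lambda\oplus1_\lambda^{\oplus-\lambda}\to FE1_\lambda\qquad(\lambda\le0).$$

From these, [BE] constructs a second cup $\eta':1_\lambda\to EF1_\lambda$ and cap $\varepsilon':FE1_\lambda\to1_\lambda$, of degrees $1-\lambda$ and $1+\lambda$. Every oriented dotted string diagram then defines a 2-morphism. Dots have degree $2$, upward and downward crossings have degree $-2$, and sideways crossings have degree $0$.

We quote three facts about $\mathfrak U$.

**(F1) Bubbles** [BE, §§1, 2, 5]. There are counterclockwise bubbles $b_r\in\operatorname{End}(1_\lambda)$ of degree $2r$ and parity $r$, with $b_0=1$ and $b_r=0$ for $r<0$, such that
$$b_r=\varepsilon'\circ Fx^{r-\lambda-1}\circ\eta\qquad\text{whenever }r\ge\lambda+1.$$

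Let $\Gamma=\mathrm{Sym}[d]$ be the free supercommutative algebra on symbols $b_1,b_2,b_4,b_6,\dots$ with these degrees and parities. In the usual notation, $d=b_1$ and $h_i=(-1)^ib_{2i}$. It acts on the right of each 2-morphism space by placing bubbles in the rightmost region.

**(F2) Bubble slides** [BE, §7]. There are integers $\kappa_j$ such that
$$b_rE=Eb_r+\sum_{j\ge1}\kappa_j\,x^{2j}b_{r-2j}.$$

Let $X,Y$ be words in $E,F$ with the same source and the same target. An undotted diagram from $X$ to $Y$ is *reduced* if it has no closed strings, no string crosses itself, and no two strings cross more than once. For each pairing of the endpoints that is compatible with the orientations, choose a reduced diagram, drawn without superfluous critical points. Choose also a generic point on each of its strings. Let $B(X,Y)$ be the family obtained by putting arbitrary numbers of dots at the chosen points.

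**(F3) Spanning** [BE, §8]. For any such choices, $B(X,Y)$ generates $\operatorname{Hom}(X,Y)$ as a right $\Gamma$-module.

These three facts predate the theorem. They pass to every quotient of $\mathfrak U$, including zero, so they contain no information about linear independence.

**Theorem 1 (Nondegeneracy).** *For all $X,Y$ and all choices as above, $\operatorname{Hom}_{\mathfrak U}(X,Y)$ is a free right $\mathrm{Sym}[d]$-module with basis $B(X,Y)$.*

### 1.2. Previous proofs

Theorem 1 is the odd rank one case of the conjecture in [BE, §8]. We know of two earlier proofs.

Dupont, Ebert and Lauda [DEL] develop rewriting theory for 2-supercategories, prove quasi-termination, and check a long list of critical branchings. They state the theorem for diagrams selected by their rewriting rules, while Theorem 1 allows any representatives.

Brundan and Kleshchev [BK, §13] let $\mathfrak U$ act on odd Grassmannian bimodules. Their proof builds on the theory of odd symmetric functions, odd equivariant Grassmannian cohomology, and adjunctions between these bimodules, developed in the earlier sections of their paper.

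In related work, Ebert, Lauda and Vera [ELV] construct actions of $\mathfrak U$ on deformed cyclotomic quotients by extending the results of Kang, Kashiwara and Oh [KKO].

### 1.3. What is new

The contribution of this paper is the proof. We use the cyclotomic quotients attached to one explicit polynomial $f$, which satisfies $fx=(x+2\theta)f$ for an odd parameter $\theta$.

- This identity gives a basis of the quotients by polynomial division (§2).
- One induction, which adds a crossing on each side of a relation, proves the inversion relation in all weights (§3).
- Bubbles are computed only in the lowest weight, where their generating series is the inverse of the reversal of $f$. This settles the case of upward strings (§4), and counting gives the rest (§5).

Besides (F1)–(F3), we use only the elementary facts about $\mathrm{ONH}_n$ recalled in §2. We do not quote any categorification theorem or the existence of any 2-representation.

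Several ideas are borrowed. Testing on 2-representations of growing level, and counting pairings, go back to Lauda [L] and Khovanov and Lauda [KL]. Induction and restriction for cyclotomic quotients come from [CR, KK, KKO], and their odd deformations from [BK, ELV]. Surrounding the cyclotomic relation by crossings is a device of Kang and Kashiwara [KK]. Monomial bases like that of Lemma 2 are known for the undeformed quotients [HL, HS].

## 2. A basis for the cyclotomic quotients

We recall the following from [EKL, §2]. A reduced word for $w\in S_n$ defines $\tau_w\in\mathrm{ONH}_n$, which is independent of the word up to sign. The product $\tau_v\tau_w$ is $\pm\tau_{vw}$ if the lengths add, and is zero otherwise. The elements $x^a\tau_w=x_1^{a_1}\cdots x_n^{a_n}\tau_w$ form a basis. In the polynomial representation, the longest element $\tau_{w_0}$ sends $x^\delta=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ to $\pm1$.

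If $\{y,z\}=\{x_i,x_{i+1}\}$, then $\tau_iy=1-z\tau_i$. By induction,
$$\tau_iy^r=(-z)^r\tau_i+\sum_{a+b=r-1}(-z)^by^a. \tag{1}$$

Fix $\ell\ge1$. Let $Z=\Bbbk[t_i:1\le i<\ell/2]$ with the $t_i$ even, and put $t_0=1$. Let $R=Z[\theta]/(\theta^2)$ with $\theta$ odd. Form the tensor product of superalgebras $H_n=R\otimes\mathrm{ONH}_n$, and let $P_n$ be the subalgebra generated by $R$ and the $x_i$.

We have $H_n=P_n\oplus N_n$, where $N_n=\bigoplus_{w\ne1}P_n\tau_w=\sum_iH_n\tau_i$. The polynomial representation is $P_n=H_n/N_n$. The action $\partial_i$ of $\tau_i$ on it satisfies the Leibniz rule
$$\partial_i(pq)=\partial_i(p)\,q+s_i(p)\,\partial_i(q).$$
Here $s_i$ is the automorphism exchanging $x_i$ and $x_{i+1}$, composed with the parity automorphism.

Define
$$f=(x_1+\theta)\sum_{0\le i<\ell/2}t_i\,x_1^{\ell-1-2i},\qquad I_n=H_nfH_n,\qquad A_n=H_n/I_n,\qquad A_0=R.$$
Since $(x_1+\theta)x_1=(x_1+2\theta)(x_1+\theta)$, we have $fx_1=(x_1+2\theta)f$. Moreover, $f$ has parity $\ell$ and supercommutes with $R$ and with $x_2,\dots,x_n$. Hence
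$$fP_n\subseteq P_nf. \tag{2}$$

**Lemma 2.** *The elements $x^a\tau_w$ with $w\in S_n$ and $0\le a_i\le\ell-i$ for all $i$ form an $R$-basis of $A_n$. In particular, $A_n=0$ for $n>\ell$.*

Since $R$ is supercentral, it does not matter on which side it acts.

*Proof.* It suffices to treat $1\le n\le\ell+1$. Let $Q_n$ be the $R$-span of the monomials $x^a$ in the statement.

*Step 1: the submodule generated by $f$.* Put $f_1=f$ and $f_{i+1}=\partial_if_i$. By (1) and induction,
$$f_i\in\pm x_i^{\ell-i+1}+\sum_{r\le\ell-i}x_i^rP_{i-1}. \tag{3}$$
We have $\partial_jf_i=0$ for $j\ne i$. This is clear for $j>i$ and for $j=i-1$. For $j<i-1$ it follows from $\tau_j\tau_{i-1}\cdots\tau_1=\pm\tau_{i-1}\cdots\tau_1\tau_{j+1}$.

By the Leibniz rule, $J_n=\sum_{i\le n}P_nf_i$ is therefore the $H_n$-submodule of $P_n$ generated by $f$. By (2), the ideal $I_n$ annihilates $P_n/J_n$.

*Step 2: $P_n=Q_n\oplus J_n$.* We use induction, starting from $Q_0=R$ and $J_0=0$. The left ideal
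$$J'=\sum_{i<n}P_nf_i=\bigoplus_{r\ge0}x_n^rJ_{n-1}$$
is stable under $\partial_1,\dots,\partial_{n-2}$. These operators kill $f_n$. So for $i<n$, the Leibniz rule and (2) give
$$f_if_n=\partial_{i-1}\cdots\partial_1(ff_n)\in J'.$$
Thus right multiplication by $f_n$ is well defined on
$$P_n/J'=\bigoplus_{r\ge0}x_n^r\,(P_{n-1}/J_{n-1}),$$
and its cokernel is $P_n/J_n$. By (3), it raises the degree in $x_n$ by $\ell-n+1$. It changes the leading coefficient only by a sign on each parity component. By division with remainder, its image has the complement $\bigoplus_{r\le\ell-n}x_n^r(P_{n-1}/J_{n-1})$. This proves the claim.

*Step 3: spanning.* Since $f$ generates the module $J_n$, we have $J_n\subseteq I_n+N_n$ inside $H_n$. Hence
$$P_n\tau_w\subseteq Q_n\tau_w+I_n+\sum_{v\text{ longer than }w}P_n\tau_v.$$
Descending induction on length shows that the spaces $Q_n\tau_w$ span $A_n$.

*Step 4: independence.* Suppose that $\sum_vq_v\tau_v\in I_n$, with $q_v\in Q_n$ not all zero. Choose a shortest $w$ with $q_w\ne0$, and act on the polynomial $\tau_{w^{-1}w_0}\cdot x^\delta$. Only the term $v=w$ survives, and it gives $\pm q_w$. By Steps 1 and 2, $q_w\in J_n\cap Q_n=0$, a contradiction. ∎

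The inclusions $H_{n-1}\subset H_n$ induce homomorphisms $A_{n-1}\to A_n$. Taking the shortest coset representatives for $S_{n-1}$ in $S_n$, Lemma 2 gives
$$A_n=\sum_{a=0}^{\ell-n}\ \sum_{j=1}^{n}A_{n-1}\,x_n^a\,\tau_{n-1}\cdots\tau_j\qquad(n\ge1), \tag{4}$$
where the product of crossings is empty for $j=n$.

## 3. The action of $\mathfrak U$

In this section, "homogeneous" refers to parity.

Multiply (1) on the right by $\tau_i$, and use (1) again to rewrite each $z^b\tau_i$. For $\{y,z\}=\{x_i,x_{i+1}\}$ this gives
$$\tau_iy^r\tau_i=\sum_{a+b=r-1}(-1)^{ab}\,y^a\tau_iy^b+\sum_{e=0}^{r-2}\nu_{r,e}\,y^{r-2-e}z^e, \tag{5}$$
where the $\nu_{r,e}$ are integers and $\nu_{r,r-2}=\pm1$.

Put $T_n=A_n\otimes_{A_{n-1}}A_n$ for $n\ge1$. Let $h\in A_N$, with $N\ge n$, be homogeneous and supercommute with $A_{n-1}$. For $\zeta=\sum a\otimes b\in T_n$, define
$$\zeta[h]=\sum(-1)^{|a||h|}\,a\,h\,b\in A_N.$$
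If $\zeta$ and $g$ are homogeneous and $g$ supercommutes with $A_n$, then
$$\zeta[gh]=g\,\zeta[h],\qquad\zeta[hg]=(-1)^{|g||\zeta|}\zeta[h]\,g. \tag{6}$$
We put $T_0=0$ and read every $\zeta[h]$ as zero in that case.

Say that $\zeta\in T_n$ has *type* $m\in\mathbb Z$ if the following holds.

- For $m\ge0$: $\ \zeta[\tau_n]\in x_{n+1}^m+\sum_{0\le r<m}x_{n+1}^rA_n$.
- For $m<0$: $\ \zeta[\tau_n]=0$, $\ \zeta[x_n^r]=0$ for $0\le r<-m-1$, and $\zeta[x_n^{-m-1}]=1$.

**Lemma 3.** *For every $m\ge\ell-2n$, there is an element of type $m$ in $T_n$.*

*Proof.* For $n=0$ take $\zeta=0$. It has type $m$ because $x_1^{m-\ell}f=0$ in $A_1$.

Given $\zeta=\sum a\otimes b\in T_n$ of type $m$, we construct an element of type $m-2$ in $T_{n+1}$. Replacing $\zeta$ by its component of parity $m+1$, we may assume that it is homogeneous. Put
$$\zeta'=\sum a\tau_n\otimes\tau_nb\in T_{n+1},$$
with $\zeta'=0$ if $n=0$. Then $\zeta'[h]=(-1)^{|h|}\zeta[\tau_nh\tau_n]$. The braid relation and (6) give
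$$\zeta'[\tau_{n+1}]=\pm\,\tau_{n+1}\,\zeta[\tau_n]\,\tau_{n+1}. \tag{7}$$
Equation (5) with $y=x_{n+1}$ and $z=x_n$, together with (6), gives
$$\zeta'[x_{n+1}^r]=\sum_{a+b=r-1}\pm\,x_{n+1}^a\,\zeta[\tau_n]\,x_{n+1}^b\ \pm\ \sum_{e=0}^{r-2}\nu_{r,e}\,x_{n+1}^{r-2-e}\,\zeta[x_n^e]. \tag{8}$$
In particular, $\zeta'[1]=0$. There are four cases.

- **$m\ge2$.** Expand (7) using (5) with $y=x_{n+1}$ and $z=x_{n+2}$. Since $\tau_{n+1}$ supercommutes with $A_n$, we get
$$\pm\zeta'[\tau_{n+1}]\in x_{n+2}^{m-2}+\sum_{r<m-2}x_{n+2}^rA_{n+1}+A_{n+1}\tau_{n+1}A_{n+1}.$$
The term in the last summand is $\omega[\tau_{n+1}]$ for some $\omega\in T_{n+1}$. Then $\pm\zeta'-\omega$ has type $m-2$.
- **$m=1$.** By (7), $\zeta'[\tau_{n+1}]=\pm\tau_{n+1}$. So $1\otimes1\mp\zeta'$ has type $-1$.
- **$m=0$.** By (7), $\zeta'[\tau_{n+1}]=0$. By (8), $\zeta'[x_{n+1}]=\pm1$. So $\pm\zeta'$ has type $-2$.
- **$m<0$.** By (7), $\zeta'[\tau_{n+1}]=0$. The first sum in (8) vanishes. The second is $0$ for $r<1-m$ and $\pm1$ for $r=1-m$. So $\pm\zeta'$ has type $m-2$. ∎

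**Lemma 4.** *Let $0\le n\le\ell$ and $\lambda=2n-\ell$. The following map is bijective:*
$$T_n\to A_{n+1}\oplus A_n^{\oplus\lambda},\qquad\zeta\mapsto\big(\zeta[\tau_n],\ (\zeta[x_n^r])_{0\le r<\lambda}\big)\qquad\text{if }\lambda\ge0,$$
$$T_n\oplus A_n^{\oplus-\lambda}\to A_{n+1},\qquad(\zeta,(a_r))\mapsto\zeta[\tau_n]+\sum_{0\le r<-\lambda}x_{n+1}^ra_r\qquad\text{if }\lambda\le0.$$

*Proof.* By (4) and (1), we have $A_{n+1}=T_n[\tau_n]+\sum_{r\ge0}x_{n+1}^rA_n$. The elements of types $m\ge\max(0,-\lambda)$ let us discard all summands with $r\ge-\lambda$. This proves surjectivity for $\lambda\le0$.

For $\lambda>0$, it proves that the first component is surjective. The elements of types $-1,\dots,-\lambda$ lie in the kernel of that component, and their images in $A_n^{\oplus\lambda}$ form a unitriangular matrix. The map is right $A_n$-linear, so it is surjective.

By Lemma 2, $A_n$ is free of some finite rank $r_n$ over the central subring $Z$, and $r_{n+1}=(n+1)(\ell-n)r_n$. By (4), $T_n$ is generated over $Z$ by
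$$n(\ell-n+1)\,r_n=r_{n+1}+\lambda r_n$$
elements. So in both cases the target is $Z$-free, and the source is generated by as many elements as the rank of the target. A surjection of this kind over a commutative ring is bijective. ∎

For $\lambda=2n-\ell$ with $0\le n\le\ell$, let $\mathcal C_\lambda$ be the supercategory of right $A_n$-supermodules and all $A_n$-linear maps. For other $\lambda$, let $\mathcal C_\lambda=0$.

Let $E=-\otimes_{A_n}A_{n+1}$ be induction and let $F$ be restriction, with the usual unit $\eta(v)=v\otimes1$ and counit $\varepsilon(v\otimes a)=va$. On $EM$ and on $E^2M=M\otimes_{A_n}A_{n+2}$, define odd supernatural transformations
$$x(v\otimes a)=(-1)^{|v|}v\otimes x_{n+1}a,\qquad\tau(v\otimes a)=(-1)^{|v|}v\otimes\tau_{n+1}a.$$
They are well defined because $x_{n+1}$ and $\tau_{n+1}$ supercommute with $A_n$.

**Proposition 5.** *These data define an action of $\mathfrak U$ on the supercategories $\mathcal C_\lambda$.*

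*Proof.* On $E^kM=M\otimes_{A_n}A_{n+k}$, the $i$th dot and the $i$th crossing act by the same formulas with $x_{n+i}$ and $\tau_{n+i}$. So the odd nilHecke relations hold. The adjunction relations are the usual ones.

Evaluate $\rho_\lambda$ on $M=A_n$. Here $EFM=T_n$ and $FEM=A_{n+1}$, and the definitions give
$$\sigma(\zeta)=\zeta[\tau_n],\qquad(\varepsilon\circ x^rF)(\zeta)=\zeta[x_n^r],\qquad(Fx^r\circ\eta)(a)=x_{n+1}^ra.$$
By Lemma 4, $\rho_\lambda$ is bijective on $A_n$. It is then bijective on the parity shift of $A_n$, which is oddly isomorphic to $A_n$. All the functors involved are right exact and preserve direct sums, so $\rho_\lambda$ is bijective on every supermodule. After shifting the parities of the summands, $\rho_\lambda$ is an even natural isomorphism. Hence the entries of its inverse are homogeneous supernatural transformations, as required. ∎

## 4. Upward strings

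Evaluating bubbles on the object $R\in\mathcal C_{-\ell}$ gives an algebra homomorphism $\phi:\Gamma\to\operatorname{End}_R(R)=R$.

**Lemma 6.** *The map $\phi$ is injective on the span of the elements of degree less than $2\ell$.*

*Proof.* The cap $\varepsilon'$ acts by some right $R$-linear map $\varepsilon'_R:FER=A_1\to R$. Let $\beta_r\in R$ be the value of $b_r$. By (F1), $\beta_r=\varepsilon'_R(x_1^{\ell-1+r})$ for $r\ge1-\ell$. Also $\beta_0=1$, and $\beta_r=0$ for $r<0$.

Write $f=\sum_{j=0}^{\ell}x_1^{\ell-j}c_j$ with $c_j\in R$. For $r\ge1$, applying $\varepsilon'_R$ to $x_1^{r-1}f=0$ gives $\sum_j\beta_{r-j}c_j=0$. With a central variable $u$, this says that
$$\sum_{r\ge0}\beta_ru^r=\Big(\sum_jc_ju^j\Big)^{-1}=\big(1+(-1)^\ell\theta u\big)\Big(\sum_{0\le i<\ell/2}t_iu^{2i}\Big)^{-1}.$$
So $\phi(b_1)=\pm\theta$, and $\phi(b_{2i})\in-t_i+\Bbbk[t_1,\dots,t_{i-1}]$ for $1\le i<\ell/2$. Hence $\phi$ maps the subalgebra generated by these bubbles isomorphically onto $R$. That subalgebra contains all elements of degree less than $2\ell$. ∎

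**Proposition 7.** *For all $n\ge0$ and $\lambda\in\mathbb Z$, the elements $x^a\tau_w\in\operatorname{End}(E^n1_\lambda)$, with $a\in\mathbb N^n$ and $w\in S_n$, are linearly independent over $\Gamma$.*

*Proof.* Suppose that a finite sum $\sum x^a\tau_w\,\gamma_{a,w}$ vanishes, with $\gamma_{a,w}\in\Gamma$. Choose $K\ge0$ such that all exponents $a_i$ that occur are at most $K$ and all $\gamma_{a,w}$ have degree at most $2K$. Choose $k\ge\max(1,K+n+\lambda)$, and put $\ell=2k-\lambda$. Then
$$\ell-(k+n)\ge K\qquad\text{and}\qquad\ell>K.$$

Add $k$ upward strings on the right, so that the rightmost region has weight $-\ell$. Slide all bubbles into that region using (F2). We obtain a relation
$$\sum_{e\in\mathbb N^k}\ \sum_{a,w}x^{(e,a)}\,\tau_{1\times w}\,\gamma^{(e)}_{a,w}=0\qquad\text{in }\operatorname{End}(E^{k+n}1_{-\ell}).$$
Here $e$ records the dots on the new strings, and $\gamma^{(0)}_{a,w}=\gamma_{a,w}$. Since (F2) preserves degree, only exponents $e_i\le K$ occur.

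Let this relation act on $1\in A_{k+n}=E^{k+n}R$. We get
$$\sum x^{(e,a)}\,\tau_{1\times w}\,\phi\big(\gamma^{(e)}_{a,w}\big)=0\qquad\text{in }A_{k+n}.$$
All exponents are at most $K\le\ell-(k+n)$. So the elements $x^{(e,a)}\tau_{1\times w}$ are distinct members of the basis in Lemma 2. Taking $e=0$ gives $\phi(\gamma_{a,w})=0$, and Lemma 6 gives $\gamma_{a,w}=0$. ∎

## 5. Proof of Theorem 1

First, the degree of a reduced diagram with given rightmost weight depends only on its pairing. Indeed, the weight of a region is the rightmost weight plus a contribution from each string. So the degree is a sum of terms that each involve at most two strings, and it is determined by the degrees of the subdiagrams with one or two strings. A reduced diagram with at most two strings is determined by its pairing up to planar isotopy, and isotopy preserves degree.

We may therefore write $\deg\pi$ for a pairing $\pi$. If $X$ and $Y$ have $2N$ letters in total, put
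$$\mathsf h(X,Y)=\dim_q\operatorname{Hom}(X,Y),\qquad\mathsf p(X,Y)=\frac{\dim_q\Gamma}{(1-q^2)^N}\sum_\pi q^{\deg\pi}.$$
The Laurent series $\mathsf p(X,Y)$ counts, by degree, the products of a member of $B(X,Y)$ with a monomial of $\Gamma$. These products span by (F3). It therefore suffices to prove $\mathsf h=\mathsf p$, which we do by induction on $N$.

**Reordering letters.** Consider the words $X'EFX''$ and $X'FEX''$, where the region immediately to the right of the displayed pair has weight $\mu$. Put $[\mu]=(q^\mu-q^{-\mu})/(q-q^{-1})$. The isomorphism $\rho_\mu$ gives
$$\mathsf h(X'EFX'',Y)-\mathsf h(X'FEX'',Y)=[\mu]\,\mathsf h(X'X'',Y). \tag{9}$$

The series $\mathsf p$ satisfies the same identity. To see this, consider first the pairings that do not join the two displayed endpoints to each other. Exchanging these endpoints gives a bijection between such pairings for the two words. In exactly one of two corresponding pairings, the two strings at these endpoints do not cross. Attaching a sideways crossing to a reduced diagram for that pairing gives a reduced diagram for the other, of the same degree. So these contributions cancel.

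The remaining pairings come from pairings for $(X'X'',Y)$ by adding a small cap. This cap has degree $1-\mu$ for $EF$ and $1+\mu$ for $FE$. Their contribution to the difference is
$$\frac{q^{1-\mu}-q^{1+\mu}}{1-q^2}\,\mathsf p(X'X'',Y)=[\mu]\,\mathsf p(X'X'',Y).$$
This proves (9) for $\mathsf p$. The same argument, with cups in place of caps, applies to adjacent letters of $Y$.

By the induction hypothesis, $\mathsf p(X,Y)-\mathsf h(X,Y)$ is thus unchanged when the letters of $X$ or of $Y$ are permuted. So we may assume that $X=E^aF^b1_\lambda$ and $Y=F^cE^e1_\lambda$. Comparing weights gives $a+c=e+b=N$.

**Bending strings.** Attach $b$ nested cups $\eta$ at the lower right and $c$ nested caps $\varepsilon$ at the upper left. By adjunction, this is a homogeneous linear isomorphism
$$\operatorname{Hom}(E^aF^b1_\lambda,\ F^cE^e1_\lambda)\ \cong\ \operatorname{End}(E^N1_{\lambda-2b}).$$
It induces a bijection on pairings and takes reduced diagrams to reduced diagrams. So it multiplies $\mathsf h$ and $\mathsf p$ by the same power of $q$.

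For $\operatorname{End}(E^N1_{\lambda-2b})$, Proposition 7 gives $\mathsf h\ge\mathsf p$ coefficientwise, and (F3) gives $\mathsf h\le\mathsf p$. Hence $\mathsf h=\mathsf p$, which proves Theorem 1. ∎
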